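\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}
\usepackage[a4paper,margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gr}{\mathscr{G}}
\newcommand{\hr}{\mathscr{H}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Kom}{\mathscr{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tg}{\mathrm{tan}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ind}{\mathrm{Index}}
\newcommand{\Bott}{\mathrm{Bott}}
\newcommand{\Thom}{\mathrm{Thom}}
\newcommand{\Mor}{\mathrm{Morita}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
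\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Twisted longitudinal index theorem by a finite-dimensional count]{Twisted longitudinal index theorem for foliations\\ by a finite-dimensional count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a foliation with a twisting on its holonomy groupoid, Carrillo Rouse and Wang showed that the analytic and topological indices agree. We give a short proof of their theorem in its full generality.

The only step that is not formal says that the tangent groupoid of $\RR^p$ deforms the Bott class, equivariantly, into a projection of rank one. We prove this without an elliptic operator. Unitary symmetry cuts the problem into finite-dimensional blocks, the classical limit is a continuous path of matrices in each block, and all blocks but one cancel. Neither $KK$-theory nor a pseudodifferential calculus is used.
\end{abstract}

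\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns the index theory of foliations in twisted $K$-theory. Its purpose is to give an elementary proof of the main theorem of Carrillo Rouse and Wang in \cite{CW}.

Atiyah and Singer \cite{AS} computed the index of an elliptic operator by embedding the manifold in a Euclidean space. Connes and Skandalis \cite{CS} did the same for operators along the leaves of a foliation $(M,F)$. There the index lies in the $K$-theory of the holonomy groupoid $\gr=M/F$, and an embedding $M\subset\RR^{2m}$ produces a transversal of $M\times\RR^{2m}$ through which it can be computed.

The analytic index can also be read off from the tangent groupoid
\[
\gr^{\tg}=F\times\{0\}\ \sqcup\ \gr\times(0,1]
\]
as $\ev_1\circ\ev_0^{-1}$, see \cite{HS,Co,MP}. Carrillo Rouse and Wang extended both indices to the case where $\gr$ carries a twisting, and proved the following result \cite[Theorem 3.3]{CW}.

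\begin{maintheorem}
Let $(M,F)$ be a regular foliation and $\sigma$ a twisting on its holonomy groupoid. Then
\[
\Ind_a=\Ind_t:\ K^*(F^*,\sigma)\longrightarrow K^*(M/F,\sigma).
\]
\end{maintheorem}

We do not assume that $M$ is compact, that $F$ is orientable, that $\gr$ is Hausdorff or that $\sigma$ is torsion. The proof covers both degrees of $K$-theory, and both the maximal and the reduced $C^*$-algebra. For fibrations with a torsion twisting on the base, the theorem goes back to Mathai, Melrose and Singer \cite{MMS}.

We keep the frame of the proof in \cite{CW}, which descends from the axioms of \cite{AS}. For formal reasons the analytic index commutes with Bott periodicity and with open inclusions. This leaves the groupoid $N\times_XN$ of a vector bundle $N\to X$, whose analytic index must be recognised as the inverse of the Thom isomorphism. All the difficulty lies there.

In \cite{CW} that step is done in $KK$-theory, following Debord, Lescure and Nistor \cite{DLN}. A Kasparov module is built from pseudodifferential operators on the tangent groupoid. Its value at $t=0$ is compared with the Thom isomorphism by a Mayer--Vietoris argument, and its value at $t=1$ is computed by \cite[Lemma 2.4]{CS}.

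Other routes bring in other tools. Connes' proof for a compact manifold \cite[II.5]{Co} uses his Thom isomorphism for crossed products by $\RR^n$. The functoriality theorems of \cite{CW2,CK} use double deformations and Thom isomorphisms for groupoids. Closest to ours are the arguments of Elliott, Natsume and Nest \cite{ENN} and of Higson \cite{Hi}, who quantize the Bott class by an unbounded operator and analyse it through the harmonic oscillator. Antonini, Azzali and Skandalis \cite[\S3.1]{AAS} recently proved the Connes--Skandalis theorem for Lie groupoids with injective anchor; we have not been able to consult the details of their argument and make no comparison with it.

Here the step comes down to three observations. Write the Bott class of $\CC^p=T^*\RR^p$ as a $U(p)$-equivariant function $h$ with values in the self-adjoint unitaries of $\Lambda\CC^p$, and let $Y_t$ be its Weyl quantization.
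\begin{itemize}
\item[(i)] After a dilation, $Y_t$ converges strongly as $t\to0$ to the constant matrix $h(0)$.
\item[(ii)] $Y_t$ commutes with the scalars in $U(p)$, whose weight spaces are finite-dimensional. On each of them, (i) gives a continuous path of matrices, invertible for small $t$.
\item[(iii)] The weight spaces are the homogeneous parts of the Koszul complex $S\CC^p\otimes\Lambda\CC^p$. Each contributes zero, except the one of weight $0$, which is a line.
\end{itemize}
So we never solve a differential equation, estimate a resolvent or compose two symbols. The result is a single invariant projection in the algebra of the tangent groupoid of $\RR^p$. It can be placed in every fibre of $N$, where it commutes with any twisting of the base. The deeper results we quote, namely Bott periodicity, the Thom isomorphism and Morita invariance, are those already needed to define $\Ind_t$.

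The ingredients are classical. Passing from an $O(p)$-equivariant statement on $\RR^p$ to vector bundles is the method of \cite{AS}, and the deformation of the Bott class to a rank one projection appears in \cite{ENN}. The Fock model is due to Bargmann and Segal, see \cite{Fo}. Counting an index weight by weight is familiar from Atiyah \cite{At} and Boutet de Monvel \cite{BdM}, and the cancellation in (iii) is the one behind the localization formula of Atiyah and Segal \cite{ASe}. What we have not seen before is the use of (i) and (ii) in place of the analysis of an operator.

\section{Twistings and tangent groupoids}

This section fixes notation. Manifolds are Hausdorff and second countable, except that the space of arrows of a Lie groupoid may be non-Hausdorff. In that case $C_c$ denotes the span of the compactly supported sections over Hausdorff open sets. Convolution uses half-densities, which we omit from the notation.

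\subsection{Twistings as coefficient bundles}

Let $H$ be a separable infinite-dimensional Hilbert space and $\bar H$ its conjugate.

\begin{definition}
A \emph{twisting} $\sigma$ on a Lie groupoid $\gr\rightrightarrows M$ is a locally trivial principal $PU(H)$-bundle $P\to M$ with a commuting left action of $\gr$. Its \emph{coefficient bundle} is the $\gr$-bundle of $C^*$-algebras $\B=P\times_{PU(H)}\Kom(\bar H)$.
\end{definition}

Let $C^*(\gr,\B)$ be the maximal completion of the convolution algebra $C_c(\gr,r^*\B)$, and put
\[
K^*(\gr,\sigma)=K_{-*}\bigl(C^*(\gr,\B)\bigr).
\]
For a space $X$ the algebra is $C_0(X,\B)$. Pull-backs of $\sigma$ and $\B$ keep their names. We pass to reduced algebras only at the very end.

\begin{remark}\label{models}
In \cite{CW,TXL} one trivializes $P$ over an open cover $\Omega$ and obtains a central extension $R_\sigma$ of the covering groupoid $\gr_\Omega$. Its elements are the pairs $(\gamma,u)$ with $u\in U(H)$ lifting $\sigma(\gamma)$. The twisted algebra $C^*(\gr,\sigma)$ is then built from the functions on $R_\sigma$ with $f(\gamma,\lambda u)=\lambda^{-1}f(\gamma,u)$ for $\lambda\in S^1$.

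Sending a section $f$ to $(\gamma,u)\mapsto f(\gamma)\bar u$ identifies $C^*(\gr_\Omega,\B)$ with $C^*(\gr,\sigma)\otimes\Kom(\bar H)$, and $\gr_\Omega$ is Morita equivalent to $\gr$. So the two models have the same $K$-theory, for either completion. This standard identification is compatible with restrictions and open inclusions.
\end{remark}

An open embedding of groupoids $j:\hr\to\gr$ induces, by extension by zero, a morphism
\[
j_!:K^*(\hr,\sigma)\longrightarrow K^*(\gr,\sigma).
\]
Regard $\RR^{2m}$ as a groupoid with only units. Then $C^*(\gr\times\RR^{2m},\B)=C_0(\RR^{2m})\otimes C^*(\gr,\B)$, and Bott periodicity gives an isomorphism
\[
\Bott:K^*(\gr,\sigma)\longrightarrow K^*(\gr\times\RR^{2m},\sigma),
\]
natural for homomorphisms of $C^*$-algebras.

\subsection{Twistings on tangent groupoids}

The tangent groupoid
\[
\gr^{\tg}=A\gr\times\{0\}\ \sqcup\ \gr\times(0,1]\ \rightrightarrows\ M\times[0,1]
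\]
is the deformation to the normal cone of $M\subset\gr$. We identify $A\gr$ with $\ker ds|_M$. An open embedding $j:\hr\to\gr$ induces an open embedding $j^{\tg}:\hr^{\tg}\to\gr^{\tg}$, and $(\gr\times\RR^{2m})^{\tg}=\gr^{\tg}\times\RR^{2m}$.

We twist $\gr^{\tg}$ by pulling $\sigma$ back along the morphism $\gr^{\tg}\to\gr$ that sends $(\gamma,t)$ to $\gamma$ and $A_x\gr$ to the unit $x$. The associated central extension is the deformation groupoid of \cite[\S2.2]{CW}. Indeed $R_\sigma$ is locally $\gr_\Omega\times S^1$, and that deformation leaves the circle factor alone.

\section{Analytic index morphism and the Thom inverse}

\subsection{The analytic index morphism}

The fibrewise Fourier transform $\hat f(\xi)=\int e^{-i\xi(v)}f(v)\,dv$ identifies $C^*(A\gr,\B)$ with $C_0(A^*\gr,\B)$. Restriction to $t=0$ gives the exact sequence (see \cite{HS} and \cite[\S2]{CW})
\begin{equation}\label{ses}
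0\longrightarrow C_0\bigl((0,1],C^*(\gr,\B)\bigr)\longrightarrow C^*(\gr^{\tg},\B)\xrightarrow{\ \ev_0\ }C_0(A^*\gr,\B)\longrightarrow0 .
\end{equation}
The ideal is contractible, so $\ev_0$ is invertible on $K$-theory.

\begin{definition}[\cite{CW}]
The \emph{analytic index} of $(\gr,\sigma)$ is
\[
\Ind_a=\ev_1\circ\ev_0^{-1}:K^*(A^*\gr,\sigma)\longrightarrow K^*(\gr,\sigma).
\]
\end{definition}

\subsection{The Thom and Morita isomorphisms}\label{products}

We describe these two isomorphisms by a single construction. Let $V=\RR^p$, and identify $E=V\oplus V^*$ with $\CC^p$ by $z=x+i\xi$, so that $O(p)\subset U(p)$. Let $\Lambda$ be the complex exterior algebra of $E$, let $\eps$ be its parity operator, and let $b_\infty=(1-\eps)/2$ be the projection onto $\Lambda^{\rm odd}$.

Fix a Euclidean vector bundle $N\to X$ of rank $p$ over a manifold, and a twisting $\sigma$ on $X$. If $O(p)$ acts on $D$, write $D_N$ for the associated bundle over $X$. Embed $\Lambda_N$ isometrically in a trivial bundle $X\times\CC^n$, with the trivial line $\Lambda^0_N$ as first coordinate.

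Let $D$ be a $C^*$-algebra with a continuous $O(p)$-action and unitization $D^+$. Let
\[
e\in b_\infty+D\otimes\End\Lambda\ \subset\ D^+\otimes\End\Lambda
\]
be an invariant projection. Then $e$ and $b_\infty$ define sections of $M_n(D^+_N)$, and hence two homomorphisms
\[
f\longmapsto e\otimes f,\quad f\longmapsto b_\infty\otimes f,\qquad C_0(X,\B)\longrightarrow M_n\bigl(C_0(X,D^+_N\otimes\B)\bigr).
\]
They agree in the quotient $M_n(C_0(X,\B))$, and the quotient map splits. Their difference on $K$-theory is therefore a morphism
\[
\mu_e:K^*(X,\sigma)\longrightarrow K_{-*}\bigl(C_0(X,D_N\otimes\B)\bigr),
\]
the product with $[e]-[b_\infty]$. For an equivariant homomorphism $\phi:D\to D'$ we have, by construction,
\begin{equation}\label{natural}
\phi_*\circ\mu_e=\mu_{\phi(e)}.
\end{equation}

\subsubsection{The Thom isomorphism}
Take $D=C_0(E)$. Let $c(z)$ be exterior multiplication by $z$ plus its adjoint. It anticommutes with $\eps$, and $c(z)^2=|z|^2$. Choose a smooth function $\theta:[0,\infty)\to[0,\pi]$ equal to $0$ near $0$ and to $\pi$ on $[1,\infty)$, and put
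\[
h(z)=\cos\theta(|z|)\,\eps+\sin\theta(|z|)\,\frac{c(z)}{|z|},\qquad b=\frac{1+h}2 .
\]
The function $h$ is smooth and $U(p)$-equivariant, and
\begin{equation}\label{h}
h=h^*=h^{-1},\qquad h(0)=\eps,\qquad h(z)=-\eps\ \text{ for }|z|\ge1 .
\end{equation}
The operator $\cos\frac\theta2+\sin\frac\theta2\,c(z)/|z|$ maps $\Lambda^{\rm even}$ isomorphically onto the range of $b(z)$, and it equals $c(z)$ on the unit sphere. Thus $[b]-[b_\infty]$ is the usual Thom class $[\Lambda^{\rm even},\Lambda^{\rm odd},c]$. Multiplication by this class is an isomorphism in twisted $K$-theory \cite{CaW,Kar}, and we have
\begin{equation}\label{thom}
\Thom=\mu_b:K^*(X,\sigma)\xrightarrow{\ \cong\ }K^*(N\oplus N^*,\sigma).
\end{equation}

\subsubsection{The Morita isomorphism}
Take $D=\Kom(L^2V)$, so that $C_0(X,D_N\otimes\B)=C^*(N\times_XN,\B)$. The Gaussian $\psi_0(x)=\pi^{-p/4}e^{-|x|^2/2}$ is an $O(p)$-invariant unit vector. Let $\Pi$ be the projection onto the line through $\psi_0\otimes1\in L^2V\otimes\Lambda$.

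Since $\Pi$ is orthogonal to $b_\infty$, the morphism $\mu_{b_\infty+\Pi}$ is induced by $f\mapsto\Pi\otimes f$. This is the inclusion of the full corner cut out by the section $\psi_0$ of $(L^2V)_N$, so it induces the Morita isomorphism:
\begin{equation}\label{morita}
\Mor=\mu_{b_\infty+\Pi}:K^*(X,\sigma)\xrightarrow{\ \cong\ }K^*(N\times_XN,\sigma).
\end{equation}

\subsection{The case of a vector space}

Let $\A=C^*\bigl((V\times V)^{\tg}\bigr)$, with its $O(p)$-action and its evaluations $\ev_0:\A\to C_0(E)$ and $\ev_t:\A\to\Kom(L^2V)$ for $t>0$. Our aim is to join $b$ to $b_\infty+\Pi$ through $\A$.

\subsubsection{Fock space}
Inner products are linear in the first variable. For $w=q+i\eta\in E$ define a unitary operator on $L^2V$ by
\[
\bigl(W(w)\psi\bigr)(x)=e^{i\eta\cdot(x-q/2)}\,\psi(x-q).
\]
It depends strongly continuously on $w$, and
\begin{equation}\label{weyl}
W(w)W(w')=e^{\frac i2\im\langle w,w'\rangle}\,W(w+w').
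\end{equation}
The next lemma is classical \cite[Chapters 1 and 4]{Fo}. We include its short proof.

\begin{lemma}\label{fock}
There is a unitary identification $L^2V=\bigoplus_{k\ge0}S^kE$, with $S^0E=\CC\psi_0$, such that the natural representation $\Gamma$ of $U(p)$ on the symmetric powers satisfies
\[
\Gamma(u)W(w)\Gamma(u)^{-1}=W(uw),
\]
and $\Gamma(u)\psi=\psi\circ u^{-1}$ when $u\in O(p)$.
\end{lemma}

\begin{proof}
Put $\psi_w=W(w)\psi_0$. A Gaussian integral gives $\langle\psi_w,\psi_0\rangle=e^{-|w|^2/4}$, so by \eqref{weyl}
\[
\langle\psi_w,\psi_{w'}\rangle=\exp\bigl(\tfrac12\langle w,w'\rangle-\tfrac14|w|^2-\tfrac14|w'|^2\bigr).
\]
The vectors $e^{-|w|^2/4}\sum_k(2^kk!)^{-1/2}\,w^{\otimes k}$ have the same inner products. The first family is total: if $\psi$ is orthogonal to all $\psi_{i\eta}$, the Fourier transform of $\psi\psi_0$ vanishes. The second is total too: replace $w$ by $sw$, expand in $s\in\RR$, and recall that the $w^{\otimes k}$ span $S^kE$. Matching the two families gives the identification, and $\Gamma(u)\psi_w=\psi_{uw}$.

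For $u\in O(p)$ we also have $\psi_w\circ u^{-1}=\psi_{uw}$, which proves the last claim. Finally, both $\Gamma(u)W(w)$ and $W(uw)\Gamma(u)$ send $\psi_{w'}$ to $e^{\frac i2\im\langle w,w'\rangle}\psi_{u(w+w')}$.
\end{proof}

Under $U(p)$ we thus have
\[
L^2V\otimes\Lambda=\bigoplus_{k\ge0}L_k,\qquad L_k=\bigoplus_{l=0}^{k}S^{k-l}E\otimes\Lambda^lE .
\]
A scalar $\zeta\in U(p)$ acts on $L_k$ by $\zeta^k$. Hence every $U(p)$-invariant operator preserves the finite-dimensional spaces $L_k$.

\begin{lemma}\label{koszul}
For $k\ge1$, the two eigenspaces of $\eps$ in $L_k$ are isomorphic representations of $U(p)$.
\end{lemma}

\begin{proof}
They have the same character, because for $u\in U(p)$ and $|s|<1$
\[
\sum_ks^k\tr(\eps u\,|\,L_k)=\Bigl(\sum_ks^k\tr S^ku\Bigr)\Bigl(\sum_l(-s)^l\tr\Lambda^lu\Bigr)=\frac{\det(1-su)}{\det(1-su)}=1 .\qedhere
\]
\end{proof}

\subsubsection{Weyl quantization}
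Use on $(V\times V)^{\tg}$ the global coordinates $(x,v,t)$, which for $t>0$ denote the arrow from $x-tv/2$ to $x+tv/2$. The Haar measure is $dv$. For a Schwartz function $a$ on $E$ put
\[
Q(a)(x,v,t)=(2\pi)^{-p}\int e^{iv\cdot\xi}\,a(x,\xi)\,d\xi .
\]
This function is Schwartz in $(x,v)$. So it is a limit of compactly supported functions for the norm $\int\sup_{x,t}|\cdot|\,dv$, which dominates the $C^*$-norm, and it defines an element of $\A$. The map $Q$ is linear, $O(p)$-equivariant and $*$-preserving, and $\ev_0Q(a)=a$.

Write $a(z)=\int_Eg(w)\,e^{i\im\langle w,z\rangle}\,dw$ with $g$ Schwartz. Since $\im\langle w,z\rangle=\eta\cdot x-q\cdot\xi$, Fourier inversion gives, for $t>0$,
\[
\bigl(\ev_tQ(a)\,\psi\bigr)(x)=\int Q(a)(x-tv/2,v,t)\,\psi(x-tv)\,dv=\int_Eg(w)\,e^{i\eta\cdot(x-tq/2)}\,\psi(x-tq)\,dw .
\]
Let $\Delta_t$ be the unitary dilation $(\Delta_t\psi)(x)=t^{-p/4}\psi(x/\sqrt t)$, and set $\rho_t=\Delta_t^{-1}\ev_t(\,\cdot\,)\Delta_t$. The formula becomes
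\begin{equation}\label{rescaled}
\rho_tQ(a)=\int_Eg(w)\,W(\sqrt t\,w)\,dw .
\end{equation}
Note that $\rho_1=\ev_1$. The dilations are strongly continuous in $t>0$ and commute with $O(p)$. So by \eqref{ses} the $\rho_t$ give an $O(p)$-equivariant identification
\begin{equation}\label{ideal}
\ker\ev_0\cong C_0\bigl((0,1],\Kom(L^2V)\bigr).
\end{equation}
In particular $t\mapsto\rho_t(y)$ is norm continuous on $(0,1]$ for every $y\in\A$, as one sees by multiplying $y$ by $t$.

\subsubsection{The count}

\begin{proposition}\label{key}
There is an $O(p)$-invariant projection $e\in b_\infty+\A\otimes\End\Lambda$ with
\[
\ev_0(e)=b,\qquad \ev_1(e)=b_\infty+\Pi .
\]
\end{proposition}

\begin{proof}
By \eqref{h} the function $h+\eps$ is smooth with compact support. Put $Y=-\eps+Q(h+\eps)$. This element is self-adjoint and $O(p)$-invariant, and $\ev_0(Y)=h$.

\smallskip
\noindent{\bf Step 1.} \emph{The limit $t\to0$.}
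Let $g$ correspond to $h+\eps$ as above, and define
\[
Y_t=-\eps+\int_EW(\sqrt t\,w)\otimes g(w)\,dw,\qquad 0\le t\le1 .
\]
By \eqref{rescaled}, $Y_t=\rho_t(Y)$ for $t>0$. At $t=0$ the formula gives the constant operator $Y_0=h(0)=\eps$. By dominated convergence the path $Y_t$ is strongly continuous on all of $[0,1]$.

Since $h$ is $U(p)$-equivariant, so is $g$, and by Lemma \ref{fock} each $Y_t$ commutes with $U(p)$. Since $h^2=1$, we have $Y^2-1\in\ker\ev_0$, and so $\|Y_t^2-1\|\to0$ by \eqref{ideal}. Fix $\tau\in(0,1)$ such that $Y_t$ is invertible for $0\le t\le\tau$.

\smallskip
\noindent{\bf Step 2.} \emph{One block at a time.}
Call a path of operators \emph{admissible} if it is norm continuous and consists of invertible, self-adjoint, $U(p)$-invariant operators. Put $J=-\eps+2\Pi$, a self-adjoint unitary. We claim that on each $L_k$ there is an admissible path from $Y_\tau$ to $J$.

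As $L_k$ is finite-dimensional, the restriction of $(Y_t)_{0\le t\le\tau}$ is an admissible path between $\eps$ and $Y_\tau$. It remains to join $\eps$ to $J$. On the line $L_0$ both equal $1$. On $L_k$ with $k\ge1$ we have $J=-\eps$, and by Lemma \ref{koszul} an invariant unitary conjugates $\eps$ to $-\eps$. The invariant operators on $L_k$ form a finite-dimensional $C^*$-algebra, whose unitary group is path connected. The claim follows.

\smallskip
\noindent{\bf Step 3.} \emph{All blocks together.}
The operator $Y_\tau-J$ is compact, so it has norm less than $1$ on $\bigoplus_{k>k_0}L_k$ for some $k_0$. On that subspace the straight segment from $Y_\tau$ to $J$ is admissible. On $L_0,\dots,L_{k_0}$ use the paths of Step 2. We obtain an admissible path $(Y'_t)_{\tau\le t\le1}$ from $Y_\tau$ to $J$ such that every $Y'_t+\eps$ is compact.

Replace $Y_t$ by $Y'_t$ for $t\ge\tau$. By \eqref{ideal}, this changes $Y$ by a self-adjoint $O(p)$-invariant element of $\ker\ev_0$. Call the result $Y'$. Then $(Y')^2\in1+\ker\ev_0$ is invertible at every $t\in(0,1]$, so $Y'$ is invertible. Let $e$ be its positive spectral projection. The images of $Y'$ modulo $\A\otimes\End\Lambda$, under $\ev_0$ and under $\ev_1$ are $-\eps$, $h$ and $J$. Those of $e$ are therefore $b_\infty$, $b$ and $b_\infty+\Pi$.
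\end{proof}

\subsection{The case of a twisted vector bundle}

\begin{proposition}\label{thominverse}
Let $N\to X$ be a Euclidean vector bundle and $\sigma$ a twisting on $X$. There is a morphism $\Theta:K^*(X,\sigma)\to K^*\bigl((N\times_XN)^{\tg},\sigma\bigr)$ such that
\[
\ev_0\circ\Theta=\Thom,\qquad \ev_1\circ\Theta=\Mor .
\]
\end{proposition}

\begin{proof}
The groupoid $(N\times_XN)^{\tg}$ is the bundle over $X$ associated with the $O(p)$-groupoid $(V\times V)^{\tg}$, and its twisting comes from $X$. Hence
\[
C^*\bigl((N\times_XN)^{\tg},\B\bigr)=C_0(X,\A_N\otimes\B).
\]
Indeed, both sides are $C_0(X)$-algebras completing the same compactly supported sections, and they coincide over any open set that trivializes $N$ and $\B$. Take $\Theta=\mu_e$ with $e$ as in Proposition \ref{key}, and apply \eqref{natural}, \eqref{thom} and \eqref{morita}.
\end{proof}

\section{Longitudinal index theorem for twisted foliations}

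From now on $\gr=M/F$ is the holonomy groupoid of a regular foliation $(M,F)$, so that $A\gr=F$, and $\sigma$ is a twisting on $\gr$.

\subsection{The twisted topological index}

We recall the construction of \cite{CS} and \cite[\S3.1]{CW}. Choose an embedding $\iota:M\to\RR^{2m}$, give $F$ the induced metric, and let $\exp$ be the exponential map of the leaves. Let $T\to M$ be the bundle with fibres $T_x=d\iota(F_x)^\perp$, and let $N\to T$ be the pull-back of $F$. A point of $N$ is a triple $(x,\nu,v)$ with $\nu\in T_x$ and $v\in F_x$.

The map $(x,\nu,v)\mapsto(\exp_xv,\iota(x)+\nu)$ sends $M$ diffeomorphically onto the graph of $\iota$. Its derivative along $M$ is
\[
(\dot x,\dot\nu,\dot v)\longmapsto\bigl(\dot x+\dot v,\ d\iota(\dot x)+\dot\nu\bigr),
\]
which is invertible. So the map is an open embedding on $\{|\nu|,|v|<\delta(x)\}$ for a small smooth function $\delta>0$. With $\kappa(v)=v/\sqrt{1+|v|^2/\delta(x)^2}$ we get an open embedding
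\[
\Phi:N\longrightarrow M\times\RR^{2m},\qquad\Phi(x,\nu,v)=\bigl(\exp_x\kappa(v),\ \iota(x)+\kappa(\nu)\bigr).
\]

Foliate $M\times\RR^{2m}$ by the products of a leaf with a point. Then $\Phi$ maps $T$ onto a transversal, and each fibre of $N\to T$ onto an open disc in a leaf. Two points of such a disc determine an arrow, the holonomy class of a path joining them in the disc. This defines a groupoid morphism
\[
j:N\times_TN\longrightarrow\gr\times\RR^{2m}.
\]
It is an injective immersion between manifolds of equal dimension, hence an open embedding.

The arrows $j(v,0)$ identify the fibres of $\B$ along a disc with the fibre at its centre. Since $j(v,v')=j(v,0)j(v',0)^{-1}$, this identifies $j^*\sigma$ with the pull-back of the twisting that $T$ inherits from $M$. We are therefore in the setting of Proposition \ref{thominverse}, with $X=T$.

On the duals of the Lie algebroids, $j$ induces an open embedding $j_0:N\oplus N^*\to F^*\times\RR^{2m}$. The topological index identifies the $K$-theory of these two spaces, and the identification used in the proof of \cite[Theorem 3.3]{CW} is $j_{0!}$. We check that it is invertible.

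\begin{lemma}\label{tube}
The morphism $j_{0!}:K^*(N\oplus N^*,\sigma)\to K^*(F^*\times\RR^{2m},\sigma)$ coincides with the isomorphism induced by the diffeomorphism
\[
(x,\nu,v,\xi)\longmapsto\bigl(x,\xi,\ \iota(x)+\nu-d\iota(v)\bigr).
\]
\end{lemma}

\begin{proof}
For $0<s\le1$ let $\Phi_s$ be the map $(x,\nu,v)\mapsto\Phi(x,s\nu,sv)$ followed by the dilation $(y,\iota(y)+u)\mapsto(y,\iota(y)+u/s)$. These are open embeddings, and $\Phi_1=\Phi$. By Taylor's formula the family extends smoothly to $s=0$, where it is the diffeomorphism
\[
\Phi_0(x,\nu,v)=\bigl(x,\ \iota(x)+\nu-d\iota(v)\bigr).
\]
The first component of $\Phi_s$ is $y_s=\exp_x\kappa(sv)$. The derivative of $\exp_x\circ\kappa$ at $sv$ identifies $F_x^*$ with $F_{y_s}^*$, and the arrow $j(sv,0)$ identifies $\B_x$ with $\B_{y_s}$. So $\Phi_s$ lifts to an isotopy of open embeddings, with coefficients, from the stated diffeomorphism to $j_0$. Extension by zero turns it into a homotopy of homomorphisms.
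\end{proof}

\begin{definition}[{\cite[Definition 3.2]{CW}}]
The \emph{topological index} of $(M/F,\sigma)$ is
\[
\Ind_t=\Bott^{-1}\circ j_!\circ\Mor\circ\Thom^{-1}\circ j_{0!}^{-1}\circ\Bott:\ K^*(F^*,\sigma)\longrightarrow K^*(\gr,\sigma).
\]
\end{definition}

\subsection{The index theorem}

\begin{theorem}\label{main}
For every regular foliation $(M,F)$ and every twisting $\sigma$ on its holonomy groupoid, $\Ind_a=\Ind_t$. The same holds with values in the $K$-theory of the reduced algebra.
\end{theorem}

\begin{proof}
Consider the following diagram, in which all groups are twisted by $\sigma$:
\[
\begin{CD}
K^*(N\oplus N^*) @<{\ev_0}<< K^*\bigl((N\times_TN)^{\tg}\bigr) @>{\ev_1}>> K^*(N\times_TN)\\
@V{j_{0!}}VV @V{j^{\tg}_!}VV @VV{j_!}V\\
K^*(F^*\times\RR^{2m}) @<{\ev_0}<< K^*(\gr^{\tg}\times\RR^{2m}) @>{\ev_1}>> K^*(\gr\times\RR^{2m})\\
@A{\Bott}AA @A{\Bott}AA @AA{\Bott}A\\
K^*(F^*) @<{\ev_0}<< K^*(\gr^{\tg}) @>{\ev_1}>> K^*(\gr).
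\end{CD}
\]
The upper squares commute because extension by zero commutes with restriction to $t=0$ and $t=1$, and with the fibrewise Fourier transform. The lower squares commute by naturality of $\Bott$.

Given $\alpha\in K^*(F^*,\sigma)$, put
\[
\beta=\Thom^{-1}\,j_{0!}^{-1}\,\Bott(\alpha)\in K^*(T,\sigma),\qquad
\tilde\alpha=\Bott^{-1}\,j^{\tg}_!\,\Theta(\beta)\in K^*(\gr^{\tg},\sigma).
\]
By the diagram and Proposition \ref{thominverse},
\[
\ev_0(\tilde\alpha)=\Bott^{-1}j_{0!}\Thom(\beta)=\alpha,\qquad
\ev_1(\tilde\alpha)=\Bott^{-1}j_!\,\Mor(\beta)=\Ind_t(\alpha).
\]
Hence $\Ind_a(\alpha)=\ev_1(\tilde\alpha)=\Ind_t(\alpha)$.

The quotient map from the maximal to the reduced algebra commutes with $\Bott$ and $j_!$, and it is an isomorphism for $N\times_TN$. So the two reduced indices, which are the ones considered in \cite{CW}, are the two indices above followed by this map.
\end{proof}

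\section{Further remarks}

The circle action in Proposition \ref{key} is the one generated by the harmonic oscillator, but it enters only as a symmetry. It rotates positions into momenta, so it does not come from an action on $V$. This is harmless, since only $O(p)$-invariance is needed to pass to vector bundles.

Holonomy was used only to attach an arrow to a path in a leafwise disc. The proof therefore applies unchanged to the monodromy groupoid.

In \cite[\S4]{CW} the index theorem is applied to prove the functoriality of pushforward maps to a leaf space. We have not revisited that application, in which Theorem \ref{main} can be used as it stands.

\end{document}
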